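\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\wt}{\widetilde}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Real algebraic sets and rational equations over $\Q$]{Real algebraic sets are ambient homeomorphic to sets with rational equations over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any finite system of real polynomials on an affine or projective space takes, after a semialgebraic homeomorphism of that space, the same signs as a system of rational functions of class $C^r$ with coefficients in $\Q$. No variable is added and the singularities are arbitrary. The homeomorphism is obtained by moving, one after another, the centers of a special embedded resolution.

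In particular, every real analytic function germ is topologically equivalent to a rational germ of class $C^r$ defined over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

An exact computation with a real algebraic set starts from equations that can be stored exactly, preferably with integer coefficients. If only the topology of the set and its position in the ambient space matter, one may try to trade the given equations for such ones. Parusi\'nski and Rond \cite{PR} proved that algebraic numbers always suffice. Their deformation keeps all rational relations between the coefficients, so it cannot get rid of a coefficient like $\sqrt5$; see also Teissier's irrational equisingularity class \cite{Te}. Whether $\Q$ suffices is asked in \cite[Open problems 1 and 2]{Pa}.

We show that in the real case $\Q$ does suffice, in the original ambient space, if denominators are allowed. By a \emph{rational function of class $C^r$ over $\Q$} we mean a $C^r$ function that agrees on a dense Zariski open set with a quotient of polynomials with rational coefficients. These are the regulous functions of \cite{FHMM,KN} that are defined over $\Q$.

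\begin{thm}\label{main}
Let $V\subset\R^n$ (resp. $V\subset\P^n_\R$) be an algebraic set and let $r\in\N$. There is a semialgebraic homeomorphism $h$ of $\R^n$ (resp. of $\P^n_\R$) such that:
\begin{enumerate}
\item[(i)] $h(V)$ is the zero set of a rational function of class $C^r$ over $\Q$,
\item[(ii)] $h(V)$ is a Boolean combination of zero sets of polynomials with coefficients in $\Q$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{main2} below is stronger: it treats several polynomials at once and preserves their signs. If $V$ is affine and $n>2\dim V$, the denominators can be removed (Corollary \ref{poly}), which answers the real case of \cite[Open problem 1]{Pa}. We do not prove that they can be removed when $n\le 2\dim V$. Unlike in \cite{PR}, the degrees are not preserved and $h$ is not claimed to be arc-analytic.
\end{rem}

The proof deforms a resolution of $V$ rather than its equations. Perturbing a center of an arbitrary embedded resolution may change the topology of its image in $\P^n$. We construct a resolution whose centers are \emph{movable}: each small perturbation of a center is induced by a diffeomorphism that descends to a homeomorphism of $\P^n_\R$. We then move the centers, in order, to submanifolds defined over $\Q$. The obstruction to doing so lies in the homology of the earlier centers. It vanishes if, whenever we move a center, we make all its algebraic homology classes rational as well.

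Sections \ref{cons} and \ref{Qman} set up the class of manifolds in which this can be done. The approximation of one center is Theorem \ref{approx}, and the resolution is Theorem \ref{tower}. The two are combined in the last section.

\subsection{Earlier results}
Models over number fields are given in \cite{PR}, and for germs in \cite{Ro}. Models over $\Q$ were obtained by Ghiloni and Savi \cite{GS} for sets with isolated singularities, and by Savi \cite{Sa} for nonsingular sets in general position. Both use additional variables. Over $\R$, Banecki \cite{Ba} recently removed the additional variables from the Nash--Tognoli theorem.

Making a resolution algebraic piece by piece is the strategy of Akbulut and King \cite{AK}. They work with abstract spaces and assume a submersivity condition, of which movability is an embedded counterpart. Our resolution is built by projection and toroidal methods, as in \cite{AdJ,BP}, and uses relative logarithmic derivations, as in \cite{ATW}. Functions of class $C^r$ with Zariski constructible graph are studied, over real closed fields, in \cite{CMS}.

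\subsection*{Notation}
Homology has coefficients in $\Z/2$ and bordism is unoriented. Real projective spaces and Grassmannians are embedded in affine spaces as sets of orthogonal projectors. The letter $G$ denotes a Grassmannian of planes in a space of large dimension.

\section{Constructible sets}\label{cons}

A subset of $\R^N$ is \emph{$\Q$-algebraic} if it is the zero set of a polynomial with rational coefficients. In this paper \emph{constructible} always means a finite Boolean combination of $\Q$-algebraic sets. A map is constructible if its graph is. A function is \emph{$\Q$-regular} on a set if it is a quotient of polynomials over $\Q$ whose denominator has no zero there.

We often use the following form of the \L ojasiewicz inequality, obtained by applying \cite[Proposition 2.6.4]{BCR} to the derivatives.
\begin{enumerate}
\item[(\L)] If $\omega$ is a semialgebraic $C^r$ function on an open set and $f$ is a semialgebraic $C^r$ function on $\{\omega\ne0\}$, then $\omega^Kf$, extended by zero, is $C^r$ for large $K$.
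\end{enumerate}

\begin{lem}\label{basic}
\begin{enumerate}
\item[(i)] An injective constructible map has constructible image. Sums, products, composites and inverses of constructible maps are constructible.
\item[(ii)] The domain of a constructible function has a finite constructible partition, on each piece of which the function has the sign of a polynomial over $\Q$.
\item[(iii)] The partial derivatives of a constructible $C^2$ function $f$ on $\R^N$ are constructible.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A\subset\R^N\times\R$ be constructible, with at most one point over each point of $\R^N$. By Euclid's algorithm there is a constructible partition of $\R^N$ such that, over each piece, $A$ is the set of real roots of a monic polynomial with $\Q$-regular coefficients and simple complex roots. The piece lies in the projection of $A$ exactly when the degree is odd. The sign of the real root is then opposite to that of the constant term. This gives (ii), and (i) follows by dropping one coordinate at a time.

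For (iii), the graph $\Gamma$ of $(f,df)$ is a closed $C^1$ submanifold. By implicit differentiation it is constructible up to a set of dimension $<N$. So there is a complex variety $Z$ of pure dimension $N$, defined over $\Q$, with $\Gamma\subset Z(\R)$ and $\dim(Z(\R)\setminus\Gamma)<N$. Compute the multiplicity of $Z$ at a real point as the local degree of a generic real projection. A generic real fiber has one real point nearby if the given point is in $\Gamma$, and none otherwise. Thus $\Gamma$ is the set of real points of odd multiplicity, which is constructible.
\end{proof}

The next lemma adapts the algebraic blowing down of \cite{AK}.

\begin{lem}\label{graph}
Let $W\subset\R^N$ be compact and constructible, let $Y$ be the smallest $\Q$-algebraic set containing it, and let $r\in\N$. There are a constructible $C^r$ map $\gamma:\R^N\to\R^m$, $\Q$-regular outside $Y$, and a polynomial $R$ over $\Q$ whose zero set is the graph of $\gamma|_W$. In particular $W$ is the zero set of $\omega_W:=R(x,\gamma(x))^2$.
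\end{lem}

\begin{proof}
We use induction on $\dim Y$, the empty set being trivial. Choose a $\Q$-algebraic set $Y_1\subset Y$ of smaller dimension, containing $Y\setminus W$, such that $Y\setminus Y_1$ is the real locus of a smooth variety over $\Q$. Let $\gamma_1,R_1$ be given by induction for $W_1=W\cap Y_1$.

By Hironaka's theorem, $Y\setminus Y_1$ is dense in the real locus $T$ of a smooth projective variety over $\Q$ such that the bounded map $\phi=(x,\gamma_1(x))$ is regular on $T$. The added points are sent to $\{R_1=0\}$. Embed $T$ in a unit sphere by a $\Q$-regular map $\sigma$, so that $(\phi,\sigma)(T)$ is the zero set of a polynomial $F$ over $\Q$. For $K\ge1$ and $L$ large, the polynomial equations
$$|v|^2=R_1(z)^{2K},\qquad R_1(z)^LF\big(z,v/R_1(z)^K\big)=0$$
define the graph of the map equal to $(\gamma_1,0)$ on $W_1$ and to $(\gamma_1,R_1(\phi)^K\sigma)$ on $W\setminus W_1$.

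It remains to extend this map. Extend $\sigma$ to a $\Q$-regular map on $\R^N\setminus Y_1$. Write $Y=\{p=0\}$ and $Y_1=\{q=0\}$, and set $\chi=q^{2M}/(q^{2M}+p^2)$. Outside $W$ the polynomials $p$ and $q$ have the same zeros, so by (\L) both $q^{2M}/p^2$ and $\sigma q^{2M}/p^2$ are $C^r$ there for large $M$. Hence $\chi\sigma$, extended by zero on $Y_1$, is $C^r$ outside $W_1=\{R_1(\phi)=0\}$. We take $\gamma=(\gamma_1,R_1(\phi)^K\chi\sigma)$ with $K$ large.
\end{proof}

\begin{lem}\label{sign}
Let $M$ be $S^n$ or $\P^n_\R$. Let $f$ be a continuous function on $M$ with nowhere dense zero set $W$. If $f$ has the sign of a constructible function, then it has the sign of a rational function of class $C^r$ over $\Q$.
\end{lem}

\begin{proof}
By Lemma \ref{basic}, $W$ is constructible, and there are $\Q$-algebraic sets $M=Y_0\supset\dots\supset Y_l=\emptyset$ and polynomials $p_k$ over $\Q$ such that $p_k$ vanishes on $Y_{k+1}$ and has the sign of $f$ on $Y_k\setminus Y_{k+1}$. Put $\omega=\omega_W$. Starting from $g_l=0$, we construct $g_k\in\Q[x,1/\omega]$ with the sign of $f$ on $Y_k\setminus W$.

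The semialgebraic set $\{x\in Y_k\setminus W: fg_{k+1}\le0\}$ is closed in $M\setminus W$, and $p_k$ has no zero on it. By the \L ojasiewicz inequality, $|g_{k+1}|<c\,\omega^{-K}|p_k|$ on this set for some integers $c,K$. So $g_k=g_{k+1}+c\,\omega^{-K}p_k$ is as required. The function we want is $\omega^Lg_0$ with $L$ large.
\end{proof}

\section{$\Q$-manifolds}\label{Qman}

From now on, a \emph{smooth} function or manifold is one of class $C^r$ with $r$ large and finite. Ideals are ideals of smooth functions, and $I_A$ is the ideal of a set $A$. Some constructions lose derivatives. The statements of this section and the next are therefore read as follows: for each $r$ there is $r'$ such that data of class $C^{r'}$ give a conclusion of class $C^r$. The number $r'$ depends only on $r$ and on the algebraic varieties and integers in the statement.

A \emph{$\Q$-function} is a smooth constructible function on $\R^N$, or a restriction of one. We define $\Q$-maps and $\Q$-matrices componentwise. A \emph{$\Q$-ideal} is an ideal generated by finitely many $\Q$-functions. By the Weierstrass theorem, each element of a $\Q$-ideal on a compact manifold is a limit of $\Q$-functions in that ideal.

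A \emph{$\Q$-manifold} is a compact constructible smooth submanifold $X\subset\R^N$ whose conormal bundle is spanned by differentials of $\Q$-functions vanishing on $X$. Adding $\omega_X$ to these functions shows that $I_X$ is a $\Q$-ideal. A $\Q$-function $f$ without zeros on $X$ has the inverse $f/(f^2+\omega_X)$ there. Hence the pseudo-inverse of a $\Q$-matrix of constant rank on $X$ is a $\Q$-matrix. A \emph{$\Q$-bundle} is a vector bundle induced by a $\Q$-map to $G$. By Lemma \ref{basic}(iii), tangent and normal bundles of $\Q$-manifolds are $\Q$-bundles. Transverse preimages of $\Q$-manifolds under $\Q$-maps are $\Q$-manifolds.

\begin{lem}\label{calc}
Let $B\subset X$ be $\Q$-manifolds.
\begin{enumerate}
\item[(i)] If a $\Q$-map embeds $X$, its image is a $\Q$-manifold and its inverse is a $\Q$-map.
\item[(ii)] The blowing-up of $X$ along $B$ is a $\Q$-manifold, and the projection is a $\Q$-map. The exceptional divisor and the strict transforms of $\Q$-submanifolds meeting $B$ cleanly are $\Q$-submanifolds.
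\item[(iii)] If $B$ is a hypersurface, it is the transverse zero set of a $\Q$-section of a $\Q$-line bundle $L$. The quotient by this section of a $\Q$-function vanishing on $B$ is a $\Q$-section of $L^*$.
\item[(iv)] Let $J$ be a $\Q$-ideal on $X$ such that $J|_B$ is a product of ideals of $\Q$-hypersurfaces of $B$. Then $J\cap I_B$ is a $\Q$-ideal. A function congruent to a $\Q$-function modulo $J$, and to another one modulo $I_B$, is congruent to a $\Q$-function modulo $J\cap I_B$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Passing to the graph, we reduce to the projection $(x,w)\mapsto x$, where $w\in\R$. Choose a compactly supported smooth function $b(x,w)$ with $b=w$ on $X$ and $|\partial_wb|<1/2$. View $\R^N\times\R$ in a sphere by stereographic projection. By (\L), $X$ is a $\Q$-submanifold of the sphere, and $w|_X$ is a $\Q$-function there. Approximating on the sphere, we replace $b$ by a bounded $\Q$-function with $b=w$ on $X$ and $|\partial_wb|<1/2$. The equation $w=b(x,w)$ then defines a $\Q$-function $w=a(x)$ on all of $\R^N$. Substituting it in the equations of $X$ gives equations of the image.

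(ii) Let $g=(g_1,\dots,g_m)$ be a column of $\Q$-functions generating $I_B$ in $\R^N$. Let $\Lambda$ be a $\Q$-matrix equal on $B$ to the pseudo-inverse of $dg$. The vector field $\delta=\Lambda g$ is, to first order, the Euler field in the directions normal to $B$. So if $f\in I_B$ is a $\Q$-function, then $f_2=\prod_{k=1}^K(1-\delta/k)f$ vanishes to order $K+1$ on $B$. Moreover $f-f_2=\delta f_1$, where $f_1$ is a $\Q$-function with $df_1=df$ on $B$. For large $K$ we obtain
$$f=b_f\,g,\qquad b_f=df_1\,\Lambda+f_2\,g^T/|g|^2,$$
where $b_f$ is a row of $\Q$-functions, equal to $df\,\Lambda$ on $B$.

The rows $b_{g_i}$ form a matrix $a$ such that $ag=g$ and $a|_B$ is the projector onto the image of $dg$. Near $B$, let $L$ be the invariant subbundle of $a$ for the eigenvalues close to $1$. Then $g$ is a transverse section of $L$. It follows that the blowing-up of $X$ is defined in $\R^N\times\P^{m-1}_\R$ by
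$$az=z,\qquad z\wedge g=0,\qquad b_fz=0\quad(f\text{ a generator of }I_X),$$
and that the differentials of these equations span its conormal bundle. The exceptional divisor is given by $g=0$. The assertion on strict transforms follows from (i).

(iii) By (i) and (ii), $x\mapsto[g(x)]$ extends to a $\Q$-map on $X$. It defines $L$, with section $g$. The quotient of $f$ by $g$ is $b_f|_L$.

(iv) Let $J=(g_1,\dots,g_m)$. If $f$ is a $\Q$-function with $f|_B\in J|_B$, then by (iii) the functions $a_j(f)=fg_j/|g|^2$ on $B$ extend to $\Q$-functions, and $f=\sum a_j(f)g_j$ on $B$. Applying this to the difference of the two given $\Q$-functions proves the second assertion. For the first, let $f=\sum c_ig_i$ vanish on $B$. Then
$$f=\sum_ic_i\Big(g_i-\sum_ja_j(g_i)g_j\Big)+\sum_j\Big(\sum_ic_ia_j(g_i)\Big)g_j,$$
and $\sum_ic_ia_j(g_i)$ vanishes on $B$. So $J\cap I_B$ is generated by $JI_B$ and the functions $g_i-\sum_ja_j(g_i)g_j$.
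\end{proof}

\begin{rem}\label{nc}
Let $D$ be a normal crossing divisor in a smooth submanifold of $X$. Assume that its components and their intersections are $\Q$-manifolds. Adding one component at a time in (iv), we see that $I_D$ is a $\Q$-ideal. Likewise, a smooth function that is a $\Q$-function on each component is a $\Q$-function on $D$.
\end{rem}

\begin{rem}\label{newton}
Let $A\subset C\subset X$, with $C$ a submanifold, and let $J$ be an ideal containing a power of $I_A$. Suppose that a bundle on $C$ has a classifying map which is a $\Q$-map on $A$. Then it has a classifying map $\gamma$, defined near $C$, that is congruent modulo $J$ to a $\Q$-matrix. Indeed, extend the given map from $A$ to a symmetric $\Q$-matrix $p$, and near $A$ let $\gamma$ be the spectral projector of $p$ for the eigenvalues close to $1$. The $k$-th iterate of $p\mapsto3p^2-2p^3$ agrees with $\gamma$ modulo $I_A^{2^k}$.
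\end{rem}

\section{An approximation result}

We begin with the relative Nash--Tognoli theorem in our setting; compare \cite{To,AK,GS}.

\begin{lem}\label{NT}
Let $C$ be a compact submanifold of a $\Q$-manifold $X$. Let $J\supset I_C$ be a $\Q$-ideal with zero set $A$, containing a power of $I_A$. Assume that $C\to X$ is bordant to a $\Q$-map $N\to X$, and that the normal bundle of $C$ has a classifying map which is a $\Q$-map on $A$. Then there are $\Q$-submanifolds $C'$, arbitrarily close to $C$, with $I_{C'}\subset J$.
\end{lem}

\begin{proof}
Embed the double $\Sigma$ of the bordism in $X\times\R^M\times\R$, meeting $X\times\R^M\times0$ transversally in $C\sqcup N$. Here $C$ lies in $X\times0$, and $N$ is embedded by a $\Q$-map away from $X\times 0$. Compactify to $X_1=X\times S^{M+1}$ and put $J_1=(J+I_{X\times0})I_N$. The normal bundle of $\Sigma$ has a classifying map $\gamma$ that is a $\Q$-map on $A\sqcup N$. By Remark \ref{newton} we may assume $\gamma\equiv p$ modulo $J_1$, where $p$ is a $\Q$-matrix.

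Identify $\Sigma$ with the graph of $\gamma$ in $X_1\times G$. The ideal of $C\sqcup N$ is then contained in the $\Q$-ideal $J_2=J_1+(\xi-p)$, where $\xi$ is the variable in $G$. The normal bundle of $\Sigma$ is the restriction of a $\Q$-bundle $\mathcal E$, the sum of the tangent and tautological bundles of $G$. So $\mathcal E$ has a smooth section $s$ that, near $\Sigma$, vanishes transversally exactly on $\Sigma$. Let $t$ be a smooth function equal to the last coordinate of $\R^M\times\R$ near $\Sigma$, and to $1$ on the other zeros of $s$. The section $(s,t)$ of $\mathcal E\oplus\R$ is transverse, with zero set $C\sqcup N$.

Approximate $(s,t)$ by a $\Q$-section with components in $J_2$. Its zero set is $C''\sqcup N$, with $C''$ close to $C$. Since $N$ is constructible, $C''$ is a $\Q$-manifold, and so is its projection $C'\subset X$ by Lemma \ref{calc}(i). Finally $I_{C''}\subset J_2$. Pulling back by $x\mapsto(x,0,\gamma(x,0))$ gives $I_{C'}\subset J$.
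\end{proof}

For a $\Q$-manifold $X$, let $H^\Q_*(X)$ be the space of homology classes represented by $\Q$-maps from $\Q$-manifolds. The following is the analogue of a theorem of Ischebeck and Sch\"ulting \cite{IS}.

\begin{lem}\label{bord}
Let $f:S\to X$ be a map from a closed manifold. If $f_*(w\cap[S])\in H_*^\Q(X)$ for every polynomial $w$ in the Stiefel--Whitney classes of $S$, then $f$ is bordant to a $\Q$-map.
\end{lem}

\begin{proof}
Taking zero sets of transverse $\Q$-sections shows that $H^\Q_*$ is stable under cap product with $w_1$ of a $\Q$-line bundle. Using projective bundles, the same follows for all Stiefel--Whitney classes of $\Q$-bundles. Thus $\Q$-maps satisfy the hypothesis.

Choose maps $f_i$ representing a basis of $H_*(X)$, including $\Q$-maps that represent a basis of $H_*^\Q(X)$. They form a basis of the bordism of $X$ over the bordism ring \cite{CF}, and this ring is generated by $\Q$-manifolds \cite{Mi}. Write $f=\sum m_if_i$ and subtract the terms belonging to the chosen $\Q$-maps. Suppose that a nonzero term remains, and let $e$ be the largest dimension of an $f_i$ occurring in one. For $w$ of degree $\dim S-e$, the class attached to the remainder is $\sum_{\dim f_i=e}w[m_i]\,[f_i]$. Since Stiefel--Whitney numbers detect bordism, it lies outside $H^\Q_*(X)$ for some $w$. This is a contradiction.
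\end{proof}

A \emph{pair} $(X,E)$ is a nonsingular irreducible projective variety over $\R$ with a simple normal crossing divisor. Its \emph{strata} are $X$ and the irreducible components of the intersections of components of $E$. A \emph{center} is a nonsingular irreducible subvariety $C\ne X$ such that, in suitable local coordinates,
\begin{equation}\label{center}
E=\{u_1\cdots u_a=0\},\qquad C=\{u_i=0\ (i\in I),\ y_1=\dots=y_k=0\}.
\end{equation}
The strata of $C$ are the irreducible components of its intersections with those of the pair. Blowing up $C$ gives a new pair, whose divisor is the preimage of $E\cup C$. We allow $C$ to be a divisor.

In the rest of this section we identify varieties with their real loci. A \emph{$\Q$-structure} on $X$ is a diffeomorphism onto a $\Q$-manifold. We call $X$ \emph{full} if $H^\alg_*(X)\subset H_*^\Q(X)$. Here $H^\alg_*$ is the image of the Chow groups under the cycle map of \cite{BH}. A pair is full if all its strata are full $\Q$-submanifolds. A submanifold close to a subvariety has the same homology, so it also makes sense to call it full.

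\begin{lem}\label{full}
\begin{enumerate}
\item[(i)] If $X$ is full, every regular map from a compact nonsingular real algebraic set to $X$ is bordant to a $\Q$-map.
\item[(ii)] If $X$ is full, so is $X\times G$.
\item[(iii)] Blowing up a full pair along a center with full strata gives a full pair.
\item[(iv)] Let $C\not\subset E$ be a center such that the strata of $D=C\cap E$ are full. Every algebraic vector bundle on $C$ has a classifying map that is a $\Q$-map on $D$. The same holds on $D\cup B$ if $B\subset C$ is a full nonsingular subvariety transverse to $D$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) follows from Lemma \ref{bord}, since Stiefel--Whitney classes of algebraic bundles are algebraic \cite{BH}.

Consider an algebraic projective bundle over a full base. Assume that its projection is a $\Q$-map and that its tautological line bundle is a $\Q$-bundle. Then it is full, by the projective bundle formula for Chow groups. This applies to exceptional divisors and, by iteration, to the product of $X$ with a flag variety. Pushing forward gives (ii).

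For (iii), each new stratum is a blowing-up of an old one along full subvarieties, or an exceptional divisor of such a blowing-up. The algebraic classes of a blowing-up are sums of pull-backs and of algebraic classes of the exceptional divisor. Lemma \ref{NT}, applied to graphs, allows us to perturb a $\Q$-map to a $\Q$-map transverse to the center. Its fiber product with the blowing-up is then a $\Q$-manifold representing the pull-back.

For (iv), treat the strata $S$ of $D$ by increasing dimension, and then $S=B$. By Remark \ref{nc} the classifying map $\gamma$ is already a $\Q$-map on the divisor $\partial S$ cut out by the earlier strata. The graph of $\gamma|_S$ in $S\times G$ has normal bundle $\gamma^*TG$. It is bordant to a $\Q$-map by (i) and (ii), because $\gamma$ is homotopic to a regular map. Apply Lemma \ref{NT} with $J$ the ideal of the graph over $\partial S$. By Lemma \ref{calc}(i) this replaces $\gamma|_S$ by a nearby $\Q$-map with the same values on $\partial S$. These maps glue by Lemma \ref{calc}(iv).
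\end{proof}

\begin{thm}\label{approx}
Let $(X,E)$ be a full pair and $C$ a center. There are diffeomorphisms of $X$, preserving the strata and arbitrarily close to the identity, that map all strata of $C$ onto full $\Q$-submanifolds.
\end{thm}

We prove it together with a relative version.

\begin{lem}\label{rel}
Let $(X,E)$ be a full pair, $C\not\subset E$ a center, and $k\ge1$. Assume that the strata of $D=C\cap E$ are full and that $J=I_C+I_E^k$ is a $\Q$-ideal. Then there are full $\Q$-submanifolds $C'$, arbitrarily close to $C$, with $I_{C'}\subset J$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{approx} and Lemma \ref{rel}]
A \emph{move} means pulling back the $\Q$-structure by a diffeomorphism that is close to the identity and preserves the strata. Moves keep the pair full. If $C'$ is close to $C$ and $I_{C'}\subset I_C+I_E^k$, then $C$ is carried to $C'$ by a move congruent to the identity modulo $I_E^k$. We use induction on $d=\dim C$.

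\emph{The lemma in dimensions $\le d$ implies the theorem.} Treat the strata $S$ of $C$ by increasing dimension. Let $X_S$ be the smallest stratum of $X$ containing $S$, with its induced divisor $\partial X_S$. The strata of $S\cap\partial X_S$ have been treated, so the ideal of this set is a $\Q$-ideal by Remark \ref{nc}. The lemma with $k=1$ gives a move of $X_S$, supported near $S$ and fixing $\partial X_S$, after which $S$ is full. Extend it to a move of $X$ fixing the components of $E$ that do not contain $X_S$. It does not disturb the strata already treated.

\emph{Proof of the lemma in dimension $d$.} Choose proper irreducible subvarieties $T_i\subset C$ whose classes span $H^\alg_{<d}(C)$. By Hironaka's theorem, after some number $\ell$ of blowings-up of the pair $(C,D)$ their preimages lie in the divisor. We show by induction on $\ell$ that $C'$ can be found with all $[T_i]\in H^\Q_*(C')$.

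By Lemmas \ref{NT} and \ref{full}, after a move preserving $J$, the variety $C$ is a $\Q$-submanifold. If $\ell=0$, then $T_i\subset D$ and we are done. Otherwise let $B\subset C$ be the first center. We claim that after moves preserving $J$, all strata of $B$ are full and $C$ is still a $\Q$-submanifold.

First treat the strata of $B$ contained in $D$. The argument used for the theorem applies inside $(C,D)$, since it only needs the strata of $D$ to be full. Extend the resulting moves of $C$ to $X$. This proves the claim if $B\subset D$.

Suppose that $B\not\subset D$. On $C$, the ideal $K=I_{B\cap D}$ is a $\Q$-ideal. By Lemma \ref{full}(iv) and Remark \ref{newton}, the normal bundle of $B$ in $C$ has a classifying map $\gamma$ congruent modulo $K^k$ to a $\Q$-matrix $p$. Near $B$, write $B$ as the transverse zero set of a section $\theta=\gamma\theta$. Approximate $\theta$ by a $\Q$-map $\theta'$ with components in $K$, and move $B$ to $\{\gamma\theta'=0\}$ inside $C$, fixing $D$. Now
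$$I_B+I_D^k=(p\theta')+K^k$$
is a $\Q$-ideal on $C$. Hence $I_B+I_E^k$ is a $\Q$-ideal on $X$.

As $\dim B<d$, the lemma applies to $B$ in $X$. So $B$ becomes full after a move congruent to the identity modulo $I_E^k$. This move may destroy the property that $C$ is a $\Q$-submanifold. But $J$ is still a $\Q$-ideal, and so is $J\cap I_B$ by Lemma \ref{calc}(iv). Apply Lemma \ref{NT} to $C$ and $J\cap I_B$, using Lemma \ref{full}(iv). We get a move, fixing $B$ and preserving $J$, that makes $C$ a $\Q$-submanifold again. The claim follows.

Blow up $X$ along $B$. The new pair $(\wt X,\wt E)$ is full. The strict transform $\wt C$ is a $\Q$-submanifold, and the strata of $\wt C\cap\wt E$ are full. Each $T_i$ is the birational image of a subvariety $\wt T_i\subset\wt C$. By induction on $\ell$, for any $k'$ there is a $\Q$-submanifold $\wt C'$ close to $\wt C$ with
$$I_{\wt C'}\subset I_{\wt C}+I_{\wt E}^{k'},\qquad [\wt T_i]\in H^\Q_*(\wt C').$$
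Take $k'$ large compared with $k$ and with the required differentiability. Then the image $C'$ of $\wt C'$ is the graph over $C$ of a small smooth normal section, which vanishes to high order along $B\cup D$. So $I_{C'}\subset J$, and $C'$ is constructible because $C'\setminus B$ and $B$ are.

It remains to find equations for $C'$. A $\Q$-function on $\wt X$, multiplied by a product of sufficiently many generators of $I_B$, descends to a $\Q$-function on $X$. Applied to the equations of $\wt C'$, this gives equations spanning the conormal bundle of $C'$ outside $B$. If $f$ is a $\Q$-equation of $C$, then by Lemma \ref{calc}(iii) its restriction to $\wt C'$ is a sum of functions of the above form. Subtracting this sum from $f$ gives an equation of $C'$ with differential $df$ along $B$. Thus $C'$ is a $\Q$-manifold. The $\Q$-map $\wt C'\to C'$ sends $[\wt T_i]$ to $[T_i]$, which ends the proof.
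\end{proof}

\section{Resolution with movable centers}

In this section varieties are defined over $\R$, but we work with their complex points. A \emph{tower} over $\P^n$ is a sequence of blowings-up of pairs starting from $(\P^n,\emptyset)$. For a pair $(X,E)$ of the tower, the projection $\pi:X\to\P^n$ maps $X\setminus E$ isomorphically onto the complement of $\pi(E)$. The \emph{cells} of the tower are the sets $\pi(C\setminus E)$, for the successive centers $C\not\subset E$, together with the set $\pi(X\setminus E)$ for the last pair. They form a partition of $\P^n$.

A vector field is \emph{logarithmic} if it is tangent to $E$. It is \emph{vertical} if moreover $d\pi$ kills it at every point of $E$. A center \eqref{center} is \emph{movable} if near each of its points there are vertical fields $v_1,\dots,v_k$ with $\det(v_i(y_j))\ne0$. A \emph{monomial} is a unit times a product of integer powers of the $u_i$. Thus a meromorphic germ is a monomial if and only if it has no zeros or poles outside $E$.

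\begin{thm}\label{tower}
Given finitely many subvarieties of $\P^n$, there is a tower with movable centers such that each of these subvarieties is a union of cells.
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. We may assume that the subvarieties are proper and miss $o=[0:\dots:0:1]$. Choose a finite set $\mathcal P$ of forms not vanishing at $o$ such that each subvariety is the common zero set of some of them. As in Thom's lemma, enlarge $\mathcal P$ to contain all nonconstant $x_n$-derivatives of its members. Let $V$ be the zero set of their product.

Functions pulled back from $\P^{n-1}$ will be called \emph{basic}. In a chart, the members of $\mathcal P$ are polynomials in $w=x_n/x_i$, with basic coefficients and constant leading coefficient. By \emph{roots} we mean the roots of their product. By induction there is a tower over $\P^{n-1}$, with movable centers, such that the number of distinct roots is constant on each cell.

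For each pair $(B,E_B)$ of this tower we construct a pair $(X,E)$ of a tower over $\P^n$ with movable centers, and a morphism $p:X\to B$ induced by the projection from $o$. The divisor $E$ will consist of $p^{-1}(E_B)$ and one more component, mapped to $o$. We require the following properties.
\begin{enumerate}
\item[(A)] Logarithmic fields on $B$ lift locally to logarithmic fields on $X$. Equivalently, let $\Omega_X$ and $\Omega_B$ be local generators of the logarithmic forms of top degree. Then the field $\D$ defined by $p^*\Omega_B=\iota_\D\Omega_X$ vanishes nowhere as a section of $T_X(-\log E)$.
\end{enumerate}
The field $\D$ is tangent to the fibers of $p$, and $\rho=\D w$ is a monomial.
\begin{enumerate}
\item[(B)] Near each point of $X$, the distance from $w$ to the nearest root is $O(|\rho|)$ on $X\setminus E$.
\item[(C)] Each component of $E$ meeting the strict transform $\wt V$ of $V$ is mapped into $V$.
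\end{enumerate}
For $B=\P^{n-1}$ we take the blowing-up of $o$. Here $\D=w\partial_w$ near $E$ and $\D=\partial_w$ elsewhere, so the three properties hold.

\medskip\noindent\textbf{(1) Vertical fields.}
Let $v$ be $\D$, or a logarithmic lift of a vertical field on $B$. Verticality is automatic on the components of $E$ mapped to $o$. On the other components $v$ kills the basic functions. On those mapped into $V$ it also kills $w$, which is algebraic over the basic functions there. So, by (C), $v$ is vertical near $\wt V$.

Let $x\notin\wt V$. Every $P\in\mathcal P$ is a monomial near $x$, so $\D P/P$ and $vP/P$ are holomorphic. Suppose that all the functions $\D P/P=\rho\,\partial_wP/P$ vanish at $x$. Since $\mathcal P$ is closed under derivation, $\rho^j\partial_w^jP/P$ then tends to $0$ at $x$ for every $j\ge1$. Hence $P(w+t\rho)/P(w)\to1$ uniformly for bounded $t$, contradicting (B).

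So there are $P$ and a holomorphic function $\lambda$ such that $v'=v+\lambda\D$ kills $P$. On a component of $E$ not mapped into $V\cup\{o\}$ this gives $\partial_wP\cdot v'(w)=0$, and hence $v'(w)=0$. Therefore every vertical field on $B$ has, locally, a vertical lift.

\medskip\noindent\textbf{(2) Elementary blowings-up.}
Let $C\subset B$ be the next center, written as in \eqref{center}. Lift the fields $v_1,\dots,v_k$ to vertical fields on $X$. They show that $Y=\{y=0\}\subset X$ is nonsingular and transverse to $E$. The field $\D$ is tangent to $Y$. If $C\subset E_B$, then $Y$ is only defined locally along $p^{-1}(C)$. We will use four kinds of centers:
\begin{enumerate}
\item[(a)] a stratum of $E$;
\item[(b)] a component of $Y\cap F$, where $F$ is a component of $E$;
\item[(c)] a hypersurface $H$ of $Y$ given locally by $w'=0$, where $w'$ is a function on $X$ with $\D w'\ne0$ and $\{w'=0\}\subset\wt V$;
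\item[(d)] $Y$ itself, once it is disjoint from $\wt V$.
\end{enumerate}
After each blowing-up we replace $Y$ by its strict transform. In cases (b), (c), (d), let $e$ be a local equation of the exceptional divisor, and replace $y_j$ and $v_i$ by $y_j/e$ and $ev_i$. In case (c) we also replace $\D$ by $e\D$.

The new $v_i$ are vertical, and the restriction of $(v_i(y_j))$ to $Y$ is unchanged. The new $\D$ is logarithmic and tangent to $Y$. In cases (a), (b), (d) it is the lift of the old one, so it vanishes nowhere. In case (c), its value on the logarithmic form $dw'/e$ is a unit, and the same follows.

Property (C) is preserved: a new component lies over an old one, or is mapped into $V$, or misses $\wt V$. Property (B) needs checking only in case (c). Near $H$ the flow of $\D$ reaches $\{w'=0\}$, hence a root, in time $O(|w'|)$. Along this flow the monomial $\rho$ changes by a bounded factor. So the distance to a root is $O(|w'\rho|)=O(|e\rho|)$.

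All these centers are movable. For (a) there is nothing to check, and for (b) and (d) we use the $v_i$. For (c) we add $\D$, which is vertical near $\wt V$ by (C), as in step (1).

Finally, up to units, the old $\Omega_X$ equals the new one multiplied by $1$, $e^k$, $e^{k+1}$, $e^k$ in the four respective cases. Hence at every stage
$$p^*\Omega_B=\mu^k\,\iota_\D\Omega_X$$
up to a unit, where $\mu$ is the product of the functions $e$. In the next two steps we reach a stage where the pull-back of the ideal of $C$ is principal, and is generated by $\mu$ if $k>0$. Then $p$ lifts to the blowing-up $B'$ of $C$. Since $\Omega_B$ pulls back to $\mu^k\Omega_{B'}$, property (A) holds for $B'$.

\medskip\noindent\textbf{(3) The case $C\subset E_B$.}
The pull-backs of the components of $E_B$ containing $C$ are divisors supported in $E$. By blowings-up of kind (a) we make the sum of their ideals principal \cite{Go}, with local generator a monomial $m$. If $k=0$ we are done. Otherwise the pull-back of the ideal of $C$ is $\mu\cdot(y,m)$, at first with $\mu=1$. If a component $F=\{u=0\}$ divides $m$, it meets the zero set of $(y,m)$ in a union of globally defined centers of kind (b). Blowing them up replaces $m$ by $m/u$. After finitely many steps $(y,m)$ is the unit ideal.

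\medskip\noindent\textbf{(4) The case $C\not\subset E_B$.}
Now $Y=p^{-1}(C)$. We treat the members $P\in\mathcal P$ by increasing degree, arranging that those already treated have no zeros on $Y\setminus E$. In particular, when we reach $P$, the derivative $\partial_wP$ has no zeros there.

The number of distinct roots is constant on $Y\setminus E$. Near a point of $Y$, pass to a ramified covering $u_i=t_i^N$ of $Y$. The distinct roots $\xi_j$ become single valued and, being bounded, holomorphic. Their differences are monomials. By compactness and \cite{Go}, after blowings-up of kind (a) we may assume that, near every point of $Y$, each $(\xi_i-\xi_j)/\rho$ or its inverse is holomorphic.

Fix $x\in Y$ and set $\eta_j=(w-\xi_j)/\rho$. Call $i,j$ equivalent if $\eta_i-\eta_j$ is holomorphic. Otherwise this difference tends to infinity at $x$. By (B), $\min_j|\eta_j|$ is bounded. The complement of $E$ in a small polydisc of the covering is connected, so the minimum is attained throughout in one and the same class. For that class the $\eta_j$ are holomorphic, and for the other classes they are monomials. Therefore
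$$P|_Y=mP_1,$$
where $m$ is a monomial and $P_1$ is a product of $a\ge0$ holomorphic factors $\eta_j$ vanishing at $x$.

Suppose that $a\ge1$. For each such factor, $\D\eta_j=1-\eta_j\,\D\rho/\rho$ equals $1$ at $x$. So the trajectory of $\D$ through $x$ is a nonsingular curve, along which $P_1$ has order $a$. Then
$$\rho\,\partial_wP/m=\D P_1+P_1\,\D m/m$$
has order $a-1$ along it. The left side is a monomial. A holomorphic monomial either has no zero on a trajectory of a logarithmic field, or vanishes identically on it. Hence $a=1$. Thus, on $Y$ itself, $P=mP_1$ with $m$ a monomial and $\D P_1\ne0$ wherever $P_1=0$.

Next, blow up all components of $Y\cap E$ repeatedly, as in (b). This does not change $Y$, and it makes the former $y_j$ divisible, near $Y$, by a high power of the equation of $E$. So the factorization extends to a neighborhood of $Y$ in $X$: we have $P=mw'$ with $w'|_Y=P_1$. The components $H$ of $\{P_1=0\}$ are now centers of kind (c). After blowing them up, $P$ has no zeros on $Y\setminus E$.

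Once all members are treated, they are monomials on $Y$. Further blowings-up of kind (b) make them monomials near $Y$. Then $Y$ misses $\wt V$ and we blow it up. The pull-back of the ideal of $C$ is now generated by $\mu$.

\medskip\noindent\textbf{(5) End of the construction.}
At the last pair $(B,E_B)$ we run step (4) once more with $C=B$ and $Y=X$, omitting the blowings-up (b) and (d). The cells of the resulting tower are $\{o\}$ and the images of the sets $H\setminus E$ and $Y\setminus E$ of step (4). Distinct roots do not collide over a cell of the base. So each of our cells is contained in, or disjoint from, each hypersurface $\{P=0\}$.
\end{proof}

\section{Main theorem}

\begin{thm}\label{main2}
Let $f_1,\dots,f_s$ be real polynomials on $\R^n$ (resp. real forms of even degree on $\P^n_\R$), and let $r\in\N$. There exist a semialgebraic homeomorphism $h$ of $\R^n$ (resp. of $\P^n_\R$) and rational functions $g_1,\dots,g_s$ of class $C^r$ over $\Q$ such that:
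\begin{enumerate}
\item[(i)] $\sgn g_i(h(x))=\sgn f_i(x)$ for all $x$ and all $i$,
\item[(ii)] the zero set of each $g_i$ is constructible,
\item[(iii)] in the projective case $h$ can be taken arbitrarily close to the identity, and in the affine case it can be required to send a given point to the origin.
\end{enumerate}
\end{thm}

Theorem \ref{main} is the case where $f_1$ is a sum of squares defining $V$.

\begin{rem}
Let $p_i\in\Z[x]$ be the product of the numerator and the denominator of $g_i$. It has the sign of $g_i$ on a dense open set. So $h$ maps the closure of $\{f_1>0,\dots,f_s>0\}$ onto the closure of $\{p_1>0,\dots,p_s>0\}$. For solids of this kind, integer polynomials therefore suffice in every dimension.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume that no $f_i$ is zero, and we begin with the projective case. Let $(X_j,E_j)$, $0\le j\le l$, be a tower given by Theorem \ref{tower} for the hypersurfaces $\{f_i=0\}$. Denote its centers by $C_j$ and its projections by $\pi_j$. From now on we consider real points.

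We construct semialgebraic $\Q$-structures making the pairs $(X_j,E_j)$ full, and semialgebraic homeomorphisms $h_j$ of $\P^n_\R$ such that $h_j\circ\pi_j$ is a $\Q$-map. For $j=0$ we take the identity and the standard structure. The latter is analytic, so we may start with as many derivatives as the $l$ steps require.

The vertical fields on $X_j$ form a coherent algebraic sheaf. So finitely many of them, say $v_1,\dots,v_m$, are regular on the real locus and generate this sheaf there. Let $S$ be the smallest stratum containing $C_j$. Since $C_j$ is movable, the $v_i$ span its normal bundle in $S$. Let $\Phi(x,t)$ be the time one flow of $\sum t_iv_i$. For each component $F$ of $E_j$ we have
\begin{equation}\label{spray}
\Phi(x,0)=x,\qquad \Phi(F,t)\subset F,\qquad \pi_j(\Phi(x,t))=\pi_j(x)\ \text{ for }x\in F.
\end{equation}

We may replace $\Phi$ by a nearby Nash map with the same properties. Indeed, regard $t_1,\dots,t_m$ as the first coordinates on $S^m$. Conditions \eqref{spray} say that certain regular functions of $(x,\Phi)$ lie in the analytic ideals generated by the equations of nonsingular algebraic subsets of $X_j\times S^m$. These are Nash equations in $\Phi$ and in the coefficients. By \cite{CRS}, analytic solutions of Nash equations on a compact Nash manifold can be approximated by Nash solutions.

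Theorem \ref{approx} gives a submanifold $C'\subset S$, arbitrarily close to $C_j$, with full strata. It is semialgebraic. The map $\Phi:C_j\times\R^m\to S$ is a submersion along $t=0$. So there is a small smooth semialgebraic map $t:C_j\to\R^m$ with $\Phi(x,t(x))\in C'$. Extend $t$ to a small smooth semialgebraic map on $X_j$, and put
$$\phi_j(x)=\Phi(x,t(x)).$$
This is a diffeomorphism preserving the strata, and $\phi_j(C_j)=C'$. By \eqref{spray} it preserves each fiber of $\pi_j$ contained in $E_j$. The other fibers are points. Hence
$$\pi_j\circ\phi_j=\psi_j\circ\pi_j$$
for a semialgebraic homeomorphism $\psi_j$ of $\P^n_\R$, which is close to the identity and fixes $\pi_j(E_j)$ pointwise.

Pull back the $\Q$-structure of $X_j$ by $\phi_j$ and set $h_{j+1}=h_j\circ\psi_j$. Then $h_{j+1}\circ\pi_j=h_j\circ\pi_j\circ\phi_j$ is a $\Q$-map, and the strata of $C_j$ are full. By Lemmas \ref{calc}(ii) and \ref{full}(iii), the pair $(X_{j+1},E_{j+1})$ inherits a full $\Q$-structure. This completes the induction. We put $h=h_l$.

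Consider a cell $T=\pi_j(C_j\setminus E_j)$. The later $\psi_i$ fix $T$, so $h\circ\pi_j$ is constructible and injective on $C_j\setminus E_j$. Thus $h(T)$ is constructible. Let $f$ be the pull-back of $f_i/|x|^{\deg f_i}$ to $C_j$. Either $f=0$, or $f_i$ has no complex zeros on the cell. In the second case $f$ generates a product of ideals of irreducible components of $C_j\cap E_j$. This is a $\Q$-ideal, with generators $q_\alpha$, say. Write $f=\sum c_\alpha q_\alpha$. The quotients $q_\alpha/f$ are bounded, so approximating the $c_\alpha$ by $\Q$-functions gives a $\Q$-function with the sign of $f$. The same argument applies to the open cell, with $X_l$ in place of $C_j$.

It follows that $\sgn f_i\circ h^{-1}$ is the sign of a constructible function on $\P^n_\R$. This gives (ii), and Lemma \ref{sign} gives the functions $g_i$.

\smallskip
Now consider the affine case. After a translation, $f_i(0)\ne0$ for all $i$. Let $\iota(x)=x/|x|^2$, and set
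$$f_0^*=|x|^2,\qquad f_i^*=|x|^{2d}\,f_i\circ\iota\quad(d>\max\deg f_i).$$
The homogenizations of these polynomials have no real zeros at infinity, so their zeros lie in a ball. Apply the projective construction to them. Multiply each map $t$ by the pull-back of a semialgebraic cut-off function, equal to $1$ on a larger ball and to $0$ near infinity. If the maps $t$ are small enough, this gives a homeomorphism $h^*$ of $\R^n$ that agrees with the projective one near the first ball and is the identity outside a compact set. The signs of the $f_i^*$ are constant outside the first ball. So the functions $f_i^*\circ(h^*)^{-1}$ still have the signs of constructible functions.

In particular $\{h^*(0)\}$ is constructible. Hence translation by $-h^*(0)$ is a constructible map, and we may assume $h^*(0)=0$. Then $h=\iota\circ h^*\circ\iota$ is a homeomorphism of $S^n=\R^n\cup\{\infty\}$ fixing $\infty$. To send a given point $a$ to the origin, we include $|x-a|^2$ among the $f_i$ and compose with the constructible translation by $-h(a)$. Lemma \ref{sign}, applied on $S^n$, ends the proof.
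\end{proof}

\begin{cor}\label{germ}
Let $f:(\R^n,0)\to(\R,0)$ be an analytic germ and let $r\in\N$. There is a homeomorphism germ $\sigma$ of $(\R^n,0)$ such that $f\circ\sigma$ is the germ of a rational function of class $C^r$ over $\Q$.
\end{cor}

\begin{proof}
By \cite{BPR}, every analytic function germ becomes a polynomial after composition with a homeomorphism germ. So we may assume that $f$ is a polynomial. Theorem \ref{main2} gives $g$ and $h$, with $h(0)=0$, such that $g\circ h$ has the sign of $f$. By Shiota's theorem \cite[Theorem II.7.1]{Sh}, two continuous semialgebraic function germs that vanish at the origin and have the same sign everywhere are right equivalent by a semialgebraic homeomorphism.
\end{proof}

\begin{cor}\label{poly}
Let $V\subset\R^n$ be an algebraic set with $n>2\dim V$. There is a semialgebraic homeomorphism of $\R^n$ mapping $V$ onto the zero set of a polynomial with rational coefficients.
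\end{cor}

\begin{proof}
By Theorem \ref{main} we may replace $V$ by a closed constructible set $W$ of the same dimension $d$. Apply Lemma \ref{graph} to $W\cup\{\infty\}\subset S^n$. We obtain a semialgebraic $C^1$ map $\gamma:\R^n\to\R^m$, with bounded derivative, whose graph over $W$ is the real locus of a complex affine variety $Z$ of dimension $d$ defined over $\Q$.

The directions of the secants of $Z$, together with its points at infinity, lie in a variety of dimension at most $2d<n$. So there is a rational linear map $L:\R^{n+m}\to\R^n$, as close as we like to the first projection, that is finite and injective on $Z$. Then $L(Z)$ is a closed variety defined over $\Q$, and by injectivity its real points come from real points of $Z$. The map $x\mapsto L(x,\gamma(x))$ differs from the identity by a map with small Lipschitz constant. It is therefore a homeomorphism of $\R^n$, and it sends $W$ onto the real locus of $L(Z)$.
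\end{proof}

\begin{thebibliography}{FHMM16}

\bibitem[AdJ97]{AdJ} D. Abramovich, A. J. de Jong, Smoothness, semistability, and toroidal geometry, \emph{J. Algebraic Geom.} \textbf{6} (1997), 789--801.

\bibitem[ATW20]{ATW} D. Abramovich, M. Temkin, J. W\l odarczyk, Relative desingularization and principalization of ideals, arXiv:2003.03659.

\bibitem[AK92]{AK} S. Akbulut, H. King, \emph{Topology of Real Algebraic Sets}, MSRI Publications 25, Springer, 1992.

\bibitem[Ba26]{Ba} J. Banecki, Optimal embedding dimension in the Nash--Tognoli theorem, arXiv:2605.22928.

\bibitem[BPR17]{BPR} M. Bilski, A. Parusi\'nski, G. Rond, Local topological algebraicity of analytic function germs, \emph{J. Algebraic Geom.} \textbf{26} (2017), 177--197.

\bibitem[BCR98]{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem[BP96]{BP} F. Bogomolov, T. Pantev, Weak Hironaka theorem, \emph{Math. Res. Lett.} \textbf{3} (1996), 299--307.

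\bibitem[BH61]{BH} A. Borel, A. Haefliger, La classe d'homologie fondamentale d'un espace analytique, \emph{Bull. Soc. Math. France} \textbf{89} (1961), 461--513.

\bibitem[CMS26]{CMS} J.-B. Campesato, J.-P. Monnier, E. Savi, Zariski-constructible functions of class $\mathcal C^k$, arXiv:2611.30807.

\bibitem[CF64]{CF} P. E. Conner, E. E. Floyd, \emph{Differentiable Periodic Maps}, Springer, 1964.

\bibitem[CRS95]{CRS} M. Coste, J. M. Ruiz, M. Shiota, Approximation in compact Nash manifolds, \emph{Amer. J. Math.} \textbf{117} (1995), 905--927.

\bibitem[FHMM16]{FHMM} G. Fichou, J. Huisman, F. Mangolte, J.-P. Monnier, Fonctions r\'egulues, \emph{J. Reine Angew. Math.} \textbf{718} (2016), 103--151.

\bibitem[GS23]{GS} R. Ghiloni, E. Savi, The Nash--Tognoli theorem over the rationals and its version for isolated singularities, arXiv:2302.04142.

\bibitem[Go05]{Go} R. A. Goward, A simple algorithm for principalization of monomial ideals, \emph{Trans. Amer. Math. Soc.} \textbf{357} (2005), 4805--4812.

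\bibitem[IS88]{IS} F. Ischebeck, H.-W. Sch\"ulting, Rational and homological equivalence for real cycles, \emph{Invent. Math.} \textbf{94} (1988), 307--316.

\bibitem[KN15]{KN} J. Koll\'ar, K. Nowak, Continuous rational functions on real and $p$-adic varieties, \emph{Math. Z.} \textbf{279} (2015), 85--97.

\bibitem[Mi65]{Mi} J. Milnor, On the Stiefel--Whitney numbers of complex manifolds and of spin manifolds, \emph{Topology} \textbf{3} (1965), 223--230.

\bibitem[Pa21]{Pa} A. Parusi\'nski, Algebro-geometric equisingularity of Zariski, in \emph{Handbook of Geometry and Topology of Singularities II}, Springer, 2021.

\bibitem[PR20]{PR} A. Parusi\'nski, G. Rond, Algebraic varieties are homeomorphic to varieties defined over number fields, \emph{Comment. Math. Helv.} \textbf{95} (2020), 339--359.

\bibitem[Ro18]{Ro} G. Rond, Local topological algebraicity with algebraic coefficients of analytic sets or functions, \emph{Algebra Number Theory} \textbf{12} (2018), 1215--1231.

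\bibitem[Sa23]{Sa} E. Savi, A relative Nash--Tognoli theorem over $\Q$ and application to the $\Q$-algebraicity problem, arXiv:2302.04673.

\bibitem[Sh97]{Sh} M. Shiota, \emph{Geometry of Subanalytic and Semialgebraic Sets}, Progress in Mathematics 150, Birkh\"auser, 1997.

\bibitem[Te90]{Te} B. Teissier, Un exemple de classe d'\'equisingularit\'e irrationnelle, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{311} (1990), 111--113.

\bibitem[To73]{To} A. Tognoli, Su una congettura di Nash, \emph{Ann. Scuola Norm. Sup. Pisa} \textbf{27} (1973), 167--185.

\end{thebibliography}
\end{document}
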